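\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\pf{\medskip\noindent{\bf Proof.}~~}
\def\qed{\hfill$\blacksquare$\medskip}
\def\dfn#1{{\sl #1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcounter{cl}
\newcommand{\claim}[1]{\medskip\noindent\refstepcounter{cl}\label{#1}(\arabic{cl})~}

\begin{document}

\title{Gallai-Ramsey number of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gallai-Ramsey number $GR_k(H)$ is the smallest $N$ for which each $k$-coloring of the edges of $K_N$ has a rainbow triangle or a monochromatic $H$. Let $r$ be one less than the two-color Ramsey number of $K_t$. Fox, Grinshpun and Pach conjectured that $GR_k(K_t)-1$ equals $r^{k/2}$ for even $k$ and $(t-1)r^{(k-1)/2}$ for odd $k$. For all $k\ge2$ and $t\ge3$, we prove this up to a factor $C^k$ when $k$ is even, and up to a factor $C^kt^8$ when $k$ is odd, where $C$ is an absolute constant. Thus $GR_k(K_t)=\Theta(r^{k/2})$ for each fixed even $k$. For each fixed odd $k$, we determine $GR_k(K_t)$ in terms of two-color Ramsey numbers up to a factor polylogarithmic in $t$. The exact formula remains open. We show that it holds asymptotically under a growth condition on two-color Ramsey numbers, and that it implies growth estimates for these numbers which appear to be unknown.
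\end{abstract}

\section{Introduction}

All graphs here are finite and simple, and colorings are colorings of edges. We write $K_m$ for the complete graph of order $m$, and $[k]$ for $\{1,\ldots,k\}$. The \dfn{Ramsey number} $R(H_1,H_2)$ is the smallest $N$ for which each red-blue coloring of $K_N$ has a red $H_1$ or a blue $H_2$, and $R_2(H):=R(H,H)$. Erd\H{o}s~\cite{E} and Erd\H{o}s and Szekeres~\cite{ES} showed that $2^{t/2}<R_2(K_t)<4^t$ for $t\ge3$. The upper bound has since been improved exponentially~\cite{CGMS}, but the growth rate of $R_2(K_t)$ is unknown.

A \dfn{Gallai $k$-coloring} of a complete graph is a coloring with colors from $[k]$ in which no triangle receives three different colors. The \dfn{Gallai-Ramsey number} $GR_k(H)$ is the smallest $N$ for which each Gallai $k$-coloring of $K_N$ has a monochromatic $H$. Gy\'arf\'as, S\'ark\"ozy, Seb\H{o} and Selkow found how it depends on $k$.

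\begin{thm}[\cite{GSSS}]\label{general}
Let $H$ be a graph without isolated vertices. As $k\to\infty$, the number $GR_k(H)$ grows exponentially if $H$ is not bipartite, grows linearly if $H$ is bipartite and is not a star, and is bounded if $H$ is a star.
\end{thm}

Exact values are known for several sparse graphs. For example, Zhang, Song and Chen~\cite{ZSC} proved that $GR_k(C_{2n})=(n-1)k+n+1$ for $k\ge2$ and $n\ge3$. Such results rest on Gallai's structure theorem (see also~\cite{GS}).

\begin{thm}[\cite{Gallai}]\label{Gallai}
The vertex set of a Gallai colored complete graph of order at least two has a partition into at least two nonempty parts such that any two parts are joined in a single color, and at most two colors occur between parts altogether.
\end{thm}

We call this a \dfn{Gallai partition}. It suggests that $GR_k(K_t)$ should be governed by $R_2(K_t)$. For integers $a,b\ge0$, let $r(a,b):=R(K_{a+1},K_{b+1})-1$. This is the largest order of a red-blue colored complete graph whose red cliques have at most $a$ vertices and whose blue cliques have at most $b$ vertices. Given $t\ge3$, we put
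\[
T:=t-1,\qquad r:=r(T,T)=R_2(K_t)-1,\qquad r':=r(\fl{T/2},T),
\]
\[
N_k(t):=\begin{cases} r^{k/2} & \text{if $k$ is even}\\ T\,r^{(k-1)/2} & \text{if $k$ is odd.}\end{cases}
\]
Lexicographic products of extremal two-colorings show that $GR_k(K_t)>N_k(t)$. Fox, Grinshpun and Pach conjectured that this construction is optimal.

\begin{conj}[\cite{FGP}]\label{Fox}
For all $k\ge1$ and $t\ge3$, $GR_k(K_t)=N_k(t)+1$.
\end{conj}

The case $t=3$ is a theorem of Chung and Graham~\cite{CG}, and the case $t=4$ was proved by Liu, Magnant, Saito, Schiermeyer and Shi~\cite{K4}. Magnant and Schiermeyer~\cite{K5} showed that the case $t=5$ holds if and only if $R_2(K_5)\ge44$. For general $t$ and $k\ge3$, the upper bounds known to us, such as those of~\cite{GSSS} and the bound $3^{4kt}$ of Fox and Sudakov~\cite{FS}, exceed $N_k(t)$ by a factor at least exponential in $t$. Our main result removes this factor. Below, $C$ denotes an absolute constant, which may differ between statements and which we have not optimized.

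\begin{thm}\label{main}
Let $k\ge2$ and $t\ge3$. If a Gallai $k$-colored complete graph $G$ has no monochromatic $K_t$, then
\[
|V(G)|\le\begin{cases} C^k\,r^{k/2} & \text{if $k$ is even}\\[2pt]
C^k\,r^{(k-3)/2}\,\max\limits_{s\in[9]}\,T^s\,r(\fl{T/s},T) & \text{if $k$ is odd.}\end{cases}
\]
\end{thm}

Since $r(\fl{T/s},T)\le r$, we obtain the following approximate form of Conjecture~\ref{Fox} at once.

\begin{thm}\label{approx}
For all $k\ge2$ and $t\ge3$,
\[
1\le\frac{GR_k(K_t)-1}{N_k(t)}\le\begin{cases} C^k & \text{if $k$ is even}\\ C^kt^8 & \text{if $k$ is odd.}\end{cases}
\]
\end{thm}

In particular, $GR_k(K_t)=R_2(K_t)^{\fl{k/2}+o(1)}$ for fixed $k\ge2$ and $t\to\infty$. For odd $k$, Theorem~\ref{main} is sharp up to a polylogarithmic factor, regardless of which $s$ attains the maximum.

\begin{thm}\label{odd}
For odd $k\ge3$ and $t\ge3$, let $M_k(t):=r^{(k-3)/2}\max_{s\in[9]}r(s,T)\,r(\fl{T/s},T)$. Then
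\[M_k(t)\le GR_k(K_t)-1\le C^k(\log t)^{16}M_k(t).\]
\end{thm}

Theorem~\ref{main} also bounds the base of the exponential in Theorem~\ref{general}. When $H$ contains $K_\chi$, the next result and the product construction determine this base up to an absolute constant factor.

\begin{thm}\label{allH}
For every graph $H$ with chromatic number $\chi\ge3$ there is a constant $c_H$ such that $GR_k(H)\le c_H\,(C\,R_2(K_\chi))^{k/2}$ for all $k\ge2$.
\end{thm}

The factors lost in Theorem~\ref{approx} are controlled by off-diagonal Ramsey numbers.

\begin{thm}\label{asym}
Fix $k\ge2$ and let $t\to\infty$.
\begin{enumerate}[\rm(i)]
\item If $k$ is even, then $GR_k(K_t)-1=(1+O_k(r'/r))\,N_k(t)$.
\item If $k$ is odd and $r(\fl{(1-\varepsilon)T},T)=o(r/t^8)$ for every fixed $\varepsilon\in(0,1/2]$, then $GR_k(K_t)=(1+o(1))\,N_k(t)$.
\end{enumerate}
\end{thm}

We expect $r'/r$ and $r(\fl{(1-\varepsilon)T},T)/r$ to be exponentially small, but we cannot prove that they tend to zero. Nor do we decide Conjecture~\ref{Fox} itself. The following constructions show what further progress would entail. Part (i) with $k=3$, $t=5$ and $s=2$ gives the lower bound behind the result of~\cite{K5}.

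\begin{prop}\label{lower}
For all $t\ge3$, the following hold.
\begin{enumerate}[\rm(i)]
\item $GR_k(K_t)>r(s,T)\,r(\fl{T/s},T)\,r^{(k-3)/2}$ for all odd $k\ge3$ and all $s\in[T]$.
\item $GR_4(K_t)>5(r')^2$.
\item $GR_3(K_t)>T\,r(T-1,T)+r$.
\end{enumerate}
\end{prop}

Thus replacing $C^k$ by $1+o(1)$ for $k=4$ would prove $r/r'\ge\sqrt5-o(1)$, and removing $t^8$ for $k=3$ would prove $r/r'\ge t^{1-o(1)}$. We know of no lower bound on $r/r'$ better than $2$ in the limit. By (iii), Conjecture~\ref{Fox} for $k=3$ implies $R_2(K_t)-R(K_{t-1},K_t)\ge r/T$, an exponential gap. The lower bounds we know for this gap, such as the bound $2t-3$ of Burr, Erd\H{o}s, Faudree and Schelp~\cite{BEFS}, are linear.

We outline the proof of Theorem~\ref{main} in Section~\ref{overview} and give it in Section~\ref{mainproof}. Theorem~\ref{asym} is proved in Section~\ref{asymproof}, and the remaining results in Section~\ref{rest}. Two ideas are taken from Fox, Grinshpun and Pach~\cite{FGP} (see also Wagner~\cite{W}): bounding the order by a product of color parameters through induction on Gallai partitions, and using a weighted form of Ramsey's theorem in the induction step.

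We end this section with some notation. We write $|G|$ for $|V(G)|$. Disjoint vertex sets $A$ and $B$ are \dfn{$i$-complete} if all edges between them have color $i$. A single vertex counts as a clique of every color, and $\omega_i(U)$ is the largest order of a clique of color $i$ inside a vertex set $U$.

\section{An overview of the proof of Theorem~\ref{main}}\label{overview}

Applying Theorem~\ref{Gallai} repeatedly gives a rooted tree whose leaves are the vertices of $G$. Each node carries a budget for each color, which bounds its clique number in that color. All budgets start at $T$, and a step from a node to a child changes only two of them. We call a step major if it takes both budgets from above $T/100$ to at most $100$. A node may have as many as $r$ major steps below it, but each color takes part in at most one major step on a path from the root.

We sort the vertices by the set $S$ of colors in the major steps of their paths, and count each class with a product of functions of the budgets. A color in $S$ costs $O(\sqrt r)$. In its other steps its budget falls by a bounded ratio, and a weighted Erd\H{o}s-Szekeres inequality handles such steps without loss. This matters because a path may have about $kt$ steps. A color outside $S$ costs at most $2^{T/9}$, which is much less than $\sqrt r$. If only one color lies outside $S$, then it always shares its steps with a color of $S$, and it costs only a power of $T$. Since $|S|$ is even, this gives both cases of the theorem.

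The main difficulty is a node with both major and non-major steps below it. There a single child may use almost all of the allowance. We show that the number of major steps then shrinks in proportion to what is left.

\section{Preliminaries}

We begin with the facts about two-color Ramsey numbers that we need. The first inequality below appears in~\cite{BEFS}.

\begin{lem}\label{facts}
The function $r(a,b)$ is symmetric and nondecreasing, and satisfies the following.
\begin{enumerate}[\rm(i)]
\item $r(a+a',b)\ge r(a,b)+r(a',b)$. Hence $r(q,b)\le(2q/u)\,r(u,b)$ whenever $0\le q\le u$ and $u\ge1$.
\item $r(\fl{T/10},T)\le1.4^T$ and $r(\fl{T/100},T)\le1.06^T$.
\item $r(a,a)\ge2^{a/2}$ for $a\ge2$.
\end{enumerate}
\end{lem}

\pf For (i), join two extremal colorings by red edges, and use $\fl{u/q}\ge u/(2q)$ for $1\le q\le u$. For (ii), the bound of~\cite{ES} gives $r(a,b)\le\binom{a+b}{a}\le p^{-a}(1-p)^{-b}$ for $0<p<1$. With $p=1/(s+1)$ we get $r(\fl{T/s},T)\le((s+1)^{1/s}(1+1/s))^T$. Now take $s=10$ and $s=100$. Part (iii) follows from~\cite{E}. \qed

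The next result is used only for Theorem~\ref{odd} and the remarks after Proposition~\ref{lower}.

\begin{thm}[Brada\v{c}~\cite{B}]\label{Bradac}
For every $s\ge3$ there is $c_s>0$ such that $R(K_s,K_t)\ge c_st^{s-1}/(\log t)^{2s-4}$ for all $t\ge2$.
\end{thm}

Let $P$ be a red-blue colored complete graph in which each vertex $v$ has two weights $x_v,y_v\in(0,1]$. We call $P$ \dfn{admissible} if $\sum x_v\le1$ on every red clique and $\sum y_v\le1$ on every blue clique. Induced subgraphs of $P$ are then admissible too. We write $z_v:=x_vy_v$. The next lemma will also be used with the two colors interchanged.

\begin{lem}\label{weighted}
If $P$ is admissible and has no blue $K_{s+1}$, then $\sum_v x_v^sy_v\le1$.
\end{lem}

\pf We prove by induction on $|P|$, for all $s\ge0$, that $\sum_vx_v^sy_v\le X^sY$ whenever red cliques have $x$-weight at most $X$, blue cliques have $y$-weight at most $Y$, and there is no blue $K_{s+1}$. We may assume that $P$ is nonempty, so $s\ge1$. Choose $v$ with $x:=x_v$ maximum. The red neighborhood of $v$ contributes at most $(X-x)^sY$ to the sum. The blue neighborhood has no blue $K_s$, so it contributes at most $x\cdot X^{s-1}(Y-y_v)$. Hence the sum is at most
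\[x^sy_v+(X-x)^sY+xX^{s-1}(Y-y_v)\le(X-x)X^{s-1}Y+xX^{s-1}Y=X^sY.\]
\qed

\begin{lem}\label{few}
If $m$ is a positive integer, $P$ is admissible and $|P|\le m^{2m}$, then $\sum_vz_v^{m+3}\le1$.
\end{lem}

\pf The vertices with $y_v\ge1/m$ span no blue $K_{m+1}$, so they contribute at most $1$ to $\sum_vz_v^m$ by Lemma~\ref{weighted}. The same holds for the vertices with $x_v\ge1/m$. Each remaining vertex has $z_v^m\le m^{-2m}$. Thus $\sum_vz_v^m\le3$, and we are done if $z_v\le1/2$ for all $v$.

Suppose $z_w=1-\zeta$ with $\zeta<1/2$. For $v\ne w$ we have $x_v+x_w\le1$ or $y_v+y_w\le1$, and so $z_v\le\zeta$. Therefore $\sum_vz_v^{m+3}\le1-\zeta+3\zeta^3\le1$. \qed

Let $G$ be a Gallai $k$-colored complete graph with $k\ge2$. A \dfn{Gallai tree} of $G$ is a rooted tree whose \dfn{nodes} are subsets of $V(G)$. Its root is $V(G)$, the children of a node $U$ with $|U|\ge2$ are the parts of a Gallai partition of $G[U]$, and its leaves are the singletons. For each non-leaf node $U$ we fix two distinct colors, the \dfn{colors of $U$}, which include all colors occurring between its children. A \dfn{step} $U\to V$ consists of a node $U$ and a child $V$, and its colors are those of $U$. The \dfn{path} of a vertex $w$ is the sequence of steps from the root to $\{w\}$. Induction from the leaves gives the following.

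\begin{lem}\label{count}
Let $W\subseteq V(G)$, and call a node \dfn{relevant} if it meets $W$. Let $\Phi$ be a positive function on the relevant nodes which is at least $1$ on relevant leaves. Suppose that $\sum_V\Phi(V)\le\Phi(U)$ for each relevant non-leaf node $U$, where $V$ runs over the relevant children of $U$. Then $|W\cap U|\le\Phi(U)$ for each relevant node $U$.
\end{lem}

\section{Proof of Theorem~\ref{main}}\label{mainproof}

Let $G$, $k$ and $t$ be as in the statement, and fix a Gallai tree of $G$. We give each node $U$ a \dfn{budget} $a_i(U)\in[T]$ for each color $i$. At the root all budgets equal $T$. For a step $U\to V$, put $a_i(V):=\omega_i(V)$ if $i$ is a color of $U$, and $a_i(V):=a_i(U)$ otherwise. By induction, $\omega_i(U)\le a_i(U)$ for all $U$ and $i$, and budgets never increase along a path.

Let $U$ be a node with colors $i,j$. An \dfn{$i$-clique} is a set of pairwise $i$-complete children of $U$. For each child $V$ put
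\[x_V:=a_i(V)/a_i(U),\qquad y_V:=a_j(V)/a_j(U),\qquad z_V:=x_Vy_V.\]
We regard the children as the vertices of a complete graph, with $i$ as red and $j$ as blue. The proof proceeds through several claims.

\claim{basic} The $i$-budgets in an $i$-clique sum to at most $a_i(U)$, and likewise for $j$. Hence the children of $U$ form an admissible graph, and there are at most $r$ of them. For any child $V^*$, the number of other children is at most $r(a_i(U)-a_i(V^*),T)+r(a_j(U)-a_j(V^*),T)$.

\pf Largest cliques of color $i$ in the members of an $i$-clique combine to a clique of color $i$ in $U$. This proves the first assertion, and the second follows because budgets lie in $[T]$. Among the children that are $i$-complete to $V^*$, every $i$-clique has at most $a_i(U)-a_i(V^*)$ members, and likewise for $j$. This proves the last assertion. \qed

By (\ref{basic}) and Lemma~\ref{weighted}, $\sum_Vz_V^T\le1$ at every non-leaf node. Lemma~\ref{count} with $\Phi(U)=\prod_ia_i(U)^T$ gives $|G|\le T^{kT}$, which proves the theorem for bounded $T$. We may therefore assume that $T$ exceeds a suitable absolute constant. Let
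\[m:=\lceil T/(10\log_2T)\rceil,\qquad h:=T^{m+3}.\]
For large $T$ we have $m^{2m}\ge T^m\ge2^{T/10}$ and $h\le2^{T/10}T^4\le2^{T/9}$. Also $r\ge2^{T/2}$ and $r'\ge2^{(T-1)/4}$ by Lemma~\ref{facts}(iii). Since $1.06<2^{1/10}$ and $1.4<\sqrt2$, Lemma~\ref{facts}(ii) lets us assume that $T>10^4$, $m\ge100$ and
\begin{equation}\tag{$*$}
2r(\fl{T/100},T)\le m^{2m},\qquad h^2\le r',\qquad h^3\le r,\qquad T^{100}\,r(\fl{T/10},T)\le r.
\end{equation}

Call a budget \dfn{high} if it exceeds $T/100$, and \dfn{low} if it is at most $100$. No budget is both. A step $U\to V$ is \dfn{major} if the budgets of both its colors are high at $U$ and low at $V$. In that case we also call $V$ a major child.

\claim{nonmajor} At each non-leaf node, $\sum_Vz_V^{m+3}\le1$, where $V$ runs over the non-major children.

\pf If one of the two budgets is not high at the node, then by (\ref{basic}) the node has at most $r(\fl{T/100},T)$ children. Otherwise each non-major child $V$ has $a_i(V)>100$ or $a_j(V)>100$. By (\ref{basic}), there are at most $r(\fl{T/100},T)$ children of each of these two kinds. Now apply $(*)$ and Lemma~\ref{few}. \qed

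For a vertex $w$, let $S(w)$ be the set of colors of the major steps on its path. Each color occurs in at most one of these steps, so $|S(w)|$ is even. For $i\in S(w)$, let $\alpha_i$ and $\beta_i$ be the $i$-budgets just before and just after the major step that uses $i$. When $S(w)\ne\emptyset$, define
\[u_i(w):=\fl{\alpha_i/\beta_i}\in[T],\qquad s(w):=\max_{i\in S(w)}\max\{\fl{T/\alpha_i},\beta_i\}\in[100].\]

\claim{ratio} Let $i\in S(w)$, and let $U\to V$ be a non-major step on the path of $w$. Then $a_i(U)$ and $a_i(V)$ are both high or both low, and $a_i(V)/a_i(U)>1/(s(w)+1)$. Moreover, some $i_0\in S(w)$ has $u_{i_0}(w)\le\fl{T/s(w)}$.

\pf If the step precedes the major step using $i$, then $T\ge a_i(U)\ge a_i(V)\ge\alpha_i>T/(s(w)+1)$. If it follows that step, then $s(w)\ge\beta_i\ge a_i(U)\ge a_i(V)\ge1$. This proves the first assertion. For the second, let $i_0$ attain the maximum defining $s(w)$. Then $\alpha_{i_0}\le T/s(w)$ or $\beta_{i_0}=s(w)$. \qed

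The next claim is the central one. Let $D:=3\cdot100^{202}$.

\claim{key} Let $i_0\in S\subseteq[k]$, $s\in[100]$ and $u\in[T]$. Put $c:=k-|S|$, and put $L:=s$ if $c=1$ and $L:=m+3$ otherwise. Let $W$ be the set of vertices $w$ with $S(w)=S$, $s(w)\le s$ and $u_{i_0}(w)\le u$. Then
\[|W|\le D^k\,r(u,T)\,r^{|S|/2-1}\,T^{cL}.\]
Also, at most $h^k$ vertices have $S(w)=\emptyset$.

\pf The last assertion follows from (\ref{nonmajor}) and Lemma~\ref{count} with $\Phi(U)=\prod_ia_i(U)^{m+3}$.

For the first, put $\rho_{i_0}:=r(u,T)/\sqrt r$, and $\rho_i:=\sqrt r$ for the other colors $i\in S$. At a node meeting $W$, the budget of each color in $S$ is high or low. For such a node $U$ let $\Phi(U):=\prod_{i\in[k]}g_i(a_i(U))$, where
\[
g_i(a):=\begin{cases} D\rho_i\,(a/T)^{101} & \text{if $i\in S$ and $a$ is high}\\
a^{101} & \text{if $i\in S$ and $a$ is low}\\
a^L & \text{if $i\notin S$.}\end{cases}
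\]
At a relevant leaf all colors of $S$ have low budgets, so $\Phi\ge1$ there. At the root, $\Phi$ is at most the claimed bound. By Lemma~\ref{count}, it suffices to show that $\sum_V\Phi(V)/\Phi(U)\le1$ for each relevant node $U$ with colors $i,j$, where $V$ runs over the relevant children. Note that a relevant child can be major only if $i,j\in S$.

Suppose first that $i,j\notin S$. Then $c\ge2$ and $\Phi(V)/\Phi(U)=z_V^{m+3}$, so (\ref{nonmajor}) applies.

Suppose next that $i\in S$ and $j\notin S$. By (\ref{ratio}), each relevant child has $x_V>1/(s+1)$ and
\[\Phi(V)/\Phi(U)=x_V^{101}y_V^L\le x_Vy_V^s.\]
The relevant children thus contain no $i$-clique with $s+1$ members, and Lemma~\ref{weighted} applies.

Suppose finally that $i,j\in S$. If $i_0\in\{i,j\}$, assume that $i=i_0$ and put $u':=u$. Otherwise put $u':=T$. In both cases $\rho_i\rho_j=r(u',T)$. Let $\mathcal M$ and $\mathcal P$ be the sets of relevant major and relevant non-major children, respectively. Let $z^*:=\max_{V\in\mathcal P}z_V$, with $z^*:=0$ if $\mathcal P=\emptyset$, and put $\zeta:=1-z^*$. By (\ref{ratio}), $\mathcal P$ contains no $i$-clique with $101$ members, so $\sum_{V\in\mathcal P}z_V^{100}\le1$ by Lemma~\ref{weighted}. Using (\ref{ratio}) again,
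\[\sum_{V\in\mathcal P}\frac{\Phi(V)}{\Phi(U)}=\sum_{V\in\mathcal P}z_V^{101}\le z^*.\]

We now show that $|\mathcal M|\le6\zeta\,r(u',T)$. Each $V\in\mathcal M$ has $x_V>1/(u'+1)$, by the definition of $W$ and $u'$, and has $y_V\ge1/T$. So in $\mathcal M$ the $i$-cliques have at most $u'$ members and the $j$-cliques have at most $T$. This suffices when $\mathcal P=\emptyset$. Otherwise choose $V^*\in\mathcal P$ with $z_{V^*}=z^*$. Then $1-x_{V^*}\le\zeta$ and $1-y_{V^*}\le\zeta$. Among the members of $\mathcal M$ that are $i$-complete to $V^*$, an $i$-clique has at most $\zeta(u'+1)\le2\zeta u'$ members. By Lemma~\ref{facts}(i), at most $4\zeta\,r(u',T)$ members of $\mathcal M$ are $i$-complete to $V^*$. Among those that are $j$-complete to $V^*$, a $j$-clique has at most $\zeta T$ members, so there are at most $2\zeta\,r(u',T)$ of them. This proves the bound on $|\mathcal M|$.

For $V\in\mathcal M$ we have $g_i(a_i(V))\le100^{101}$ and $g_i(a_i(U))\ge D\rho_i100^{-101}$, and likewise for $j$. Hence $\Phi(V)/\Phi(U)\le1/(9\rho_i\rho_j)=1/(9r(u',T))$. The sum over all relevant children is therefore at most $z^*+6\zeta/9\le1$. \qed

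\claim{deficient} The number of vertices with $|S(w)|\le k-2$ is at most $(2D)^kr'r^{k/2-1}$ if $k$ is even, and at most $(2D)^kr^{(k-1)/2}$ if $k$ is odd.

\pf Fix a set $S$ of even size $k-c$ with $c\ge2$. By (\ref{key}) with $s=100$ and $u=T$, at most $D^kr^{(k-c)/2}h^c$ vertices have $S(w)=S$. If $k$ is even, then $h^c\le r'r^{c/2-1}$ by $(*)$. If $k$ is odd, then $c\ge3$ and $h^c\le r^{(c-1)/2}$ by $(*)$. Now sum over $S$. \qed

\claim{oneleft} Let $k$ be odd and $s\in[100]$. At most $k^2D^k\,T^s\,r(\fl{T/s},T)\,r^{(k-3)/2}$ vertices have $|S(w)|=k-1$ and $s(w)=s$. For $s\ge10$ this is at most $k^2D^kr^{(k-1)/2}$.

\pf By (\ref{ratio}), each such vertex is counted in (\ref{key}) with $u=\fl{T/s}$ for some choice of $S$ and $i_0$. There are at most $k^2$ choices. The last assertion follows from $(*)$. \qed

If $k$ is even, then at most $D^kr^{k/2}$ vertices have $S(w)=[k]$, by (\ref{key}) with $s=100$ and $u=T$. Together with (\ref{deficient}), this gives $|G|\le(D^k+(2D)^k)\,r^{k/2}$. If $k$ is odd, then (\ref{deficient}) and (\ref{oneleft}) give
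\[|G|\le\big((2D)^k+100k^2D^k\big)\,r^{(k-3)/2}\max_{s\in[9]}T^s\,r(\fl{T/s},T),\]
since the maximum is at least $r$. Theorem~\ref{main} follows. \qed

\section{Proof of Theorem~\ref{asym}}\label{asymproof}

Only the upper bounds need proof. We keep the setting of Section~\ref{mainproof}, with $k$ fixed and $T$ large. Let $d$ be an integer with $1\le d\le\lceil T/2\rceil$, and call a budget \dfn{full} if it exceeds $T-d$. Two full budgets sum to more than $T$, and $r(d-1,T)\le r'\le r(T-d,T)$.

A step $U\to V$ is \dfn{efficient} if the budgets of both its colors are full at $U$ and equal to $1$ at $V$. Efficient steps are major. A vertex is \dfn{efficient} if its path has $\fl{k/2}$ efficient steps. When $k$ is odd, these steps miss exactly one color, the \dfn{spare color} of the vertex. A color is \dfn{active} at $U$ if it is not used by an efficient step between the root and $U$. Inactive colors have budget $1$. Put $Q:=r+kr'$.

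\claim{ineff} The number of vertices that are not efficient is $O_k\big(r(T-d,T)\,r^{k/2-1}\big)$ if $k$ is even, and $O_k\big(T^9\,r(T-d,T)\,r^{(k-3)/2}+r^{(k-1)/2}\big)$ if $k$ is odd.

\pf By (\ref{deficient}) and (\ref{oneleft}), we need only count such vertices $w$ that have $\fl{k/2}$ major steps and, when $k$ is odd, have $s(w)\le9$. One of these major steps is not efficient. So some $i_0\in S(w)$ has $\alpha_{i_0}\le T-d$ or $\beta_{i_0}\ge2$. In either case $u_{i_0}(w)\le T-d$. Now apply (\ref{key}) with $u=T-d$. \qed

\claim{eff} If $k$ is even, there are at most $Q^{k/2}$ efficient vertices. If $k$ is odd, a node $U$ with $2\ell+1$ active colors contains at most $a_e(U)Q^\ell$ efficient vertices with a given spare color $e$.

\pf For odd $k$, let $W$ be the set of efficient vertices with spare color $e$. For even $k$, let $W$ be the set of all efficient vertices; there is then no color $e$, and we read $a_e$ as $1$. At a node meeting $W$, each active color other than $e$ has an efficient step still to come, so its budget is full.

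For a full budget $a$, let $\phi(a):=r(a-T+d-1,T)$. Then $0\le\phi(a)\le r'$. By Lemma~\ref{facts}(i), $\phi(a)-\phi(a')\ge r(a-a',T)$ for full budgets $a\ge a'$. Suppose that a relevant node $U$ has $2\ell$ active colors other than $e$. Let $\Phi(U):=a_e(U)$ if $\ell=0$, and otherwise let
\[\Phi(U):=a_e(U)\,Q^{\ell-1}\Big(r+\sum_i\phi(a_i(U))\Big),\]
where the sum is over those $2\ell$ colors. Then $1\le\Phi(U)\le a_e(U)Q^\ell$, so it remains to check the inequality of Lemma~\ref{count}.

Let $i,j$ be the colors of $U$. Call a relevant child \dfn{plain} if the step to it is not efficient. If $i\ne e$, then two plain children cannot be $i$-complete, since their $i$-budgets are both full or both equal to $a_i(U)=1$. The same holds for $j$. If $e\in\{i,j\}$, then all relevant children are plain, and so they form an $e$-clique. The inequality follows from (\ref{basic}), as $\phi$ is nondecreasing.

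Now let $e\notin\{i,j\}$. Then there is at most one plain child $V^*$, and $\Phi(V^*)\le\Phi(U)$. We may thus assume that some other relevant child exists, so $i$ and $j$ are active. Each such child $V$ has $\Phi(V)\le a_e(U)Q^{\ell-1}$. If $V^*$ does not exist, we are done because $U$ has at most $r$ children. Otherwise, by (\ref{basic}), the number of other children is at most
\[\phi(a_i(U))-\phi(a_i(V^*))+\phi(a_j(U))-\phi(a_j(V^*)).\]
They therefore contribute at most $\Phi(U)-\Phi(V^*)$. \qed

For even $k$, take $d=\lceil T/2\rceil$. Then (\ref{ineff}) and (\ref{eff}) give $|G|\le r^{k/2}+O_k(r'r^{k/2-1})$, which proves (i).

From now on $k$ is odd, and we must combine the different spare colors. Call a node \dfn{open} if all its active colors have full budgets. The root is open. Let $E_\ell$ be the largest number of efficient vertices in an open node with $2\ell+1$ active colors, or $0$ if there is no such node. By (\ref{eff}), $E_0\le T$.

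\claim{rec} For $1\le\ell\le(k-1)/2$,
\[E_\ell\le(k+2)\,d\,Q^\ell+kr'E_{\ell-1}+\max\big\{rE_{\ell-1},\ TQ^\ell+(r(T-d,T)+Tr')E_{\ell-1}\big\}.\]

\pf Let $U$ be an open node that has $2\ell+1$ active colors and contains an efficient vertex. Then $U$ is not a leaf; let $i,j$ be its colors. We sort the children containing efficient vertices into four types.

A child has \dfn{type A} if the step to it is efficient. It is then open, and contains at most $E_{\ell-1}$ efficient vertices. A child has \dfn{type B} if it is open and not of type A. At any other child $V$, some active color is not full. That color is $i$ or $j$, and it is the spare color of every efficient vertex in $V$. We say accordingly that $V$ has \dfn{type $i$} or \dfn{type $j$}.

The children of type $i$ or B have $j$-budgets that are all full or all equal to $a_j(U)=1$, so they form an $i$-clique. Likewise the children of type $j$ or B form a $j$-clique. In particular, at most one child has type B. Let $p$ be the sum of the $i$-budgets of the children of type $i$, let $q$ be the sum of the $j$-budgets of the children of type $j$, and let $n$ be the number of children of type A. By (\ref{eff}), the children not of type B contain at most $(p+q)Q^\ell+nE_{\ell-1}$ efficient vertices. We call this the contribution of $U$.

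Starting from $U$, pass to the child of type B for as long as one exists. Along this chain each budget falls by at most $d-1$ in total. At a node of the chain other than the last, $p$ and $q$ are at most the decreases in the two budgets, and $n$ is bounded by the last part of (\ref{basic}). By Lemma~\ref{facts}(i), these nodes together contribute at most $kdQ^\ell+kr'E_{\ell-1}$.

Consider the last node of the chain, and let $i,j,p,q,n$ now refer to it. We have $p,q\le T$ and $n\le r$. If $p,q<d$, its contribution is at most $2dQ^\ell+rE_{\ell-1}$. So we may assume that $p\ge d$. It suffices to show that $p+q\le T+2d$ and $n\le r(T-d,T)+Tr'$.

For the first inequality we may assume that $q>0$, so $i$ and $j$ are both active. A child of type $j$ has a full $i$-budget, so the children of type $i$ that are $i$-complete to it have total $i$-budget less than $d$. The same holds with $i$ and $j$ interchanged. Summing $a_i(V)a_j(V')$ over all children $V$ of type $i$ and $V'$ of type $j$ gives $pq\le d(p+q)$. Hence $\min\{p,q\}\le2d$, as required.

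For the second we may assume that $n>0$, so again $i$ and $j$ are both active. Among the children of type A that are $i$-complete to every child of type $i$, an $i$-clique has at most $T-p\le T-d$ members. So there are at most $r(T-d,T)$ of these. There are at most $T$ children of type $i$. Each has a full $j$-budget, and so is $j$-complete to at most $r(T,d-1)\le r'$ children of type A. This proves the second inequality. \qed

Fix $\varepsilon\in(0,1/2]$ and take $d=\lceil\varepsilon T\rceil$. By hypothesis, $r'\le r(T-d,T)=o(r/T^8)$, and so $Q=(1+o(1))r$. Induction on $\ell$ using (\ref{rec}) gives
\[E_\ell\le\big(1+(k+2)\ell\varepsilon+o(1)\big)\,Tr^\ell.\]
By (\ref{ineff}), only $o(Tr^{(k-1)/2})$ vertices are not efficient. Hence $|G|\le(1+k^2\varepsilon+o(1))N_k(t)$. Since $\varepsilon$ is arbitrary, (ii) follows. \qed

\section{Proofs of Proposition~\ref{lower} and Theorems~\ref{odd} and~\ref{allH}}\label{rest}

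The lexicographic product of two colored complete graphs is obtained by replacing each vertex of the first by a copy of the second. Products of Gallai colorings are Gallai colorings, and under this operation the orders multiply, as do the clique numbers in each color~\cite{FGP}. Let $F_{ij}(a,b)$ be a complete graph of order $r(a,b)$, colored with $i$ and $j$, that has $\omega_i\le a$ and $\omega_j\le b$.

\medskip\noindent{\bf Proof of Proposition~\ref{lower}.}~~For (i), take the product of $F_{12}(s,T)$, $F_{13}(\fl{T/s},T)$ and the graphs $F_{2i,2i+1}(T,T)$ for $2\le i\le(k-1)/2$. For (ii), take the product of $F_{12}(2,2)$, which has order $5$, with $F_{13}(\fl{T/2},T)$ and $F_{24}(\fl{T/2},T)$. For (iii), take the product of $F_{12}(T-1,T)$ with a $K_T$ of color $3$, and join it in color $1$ to a disjoint copy of $F_{23}(T,T)$. In each case we obtain a Gallai coloring of the stated order in which every color has clique number at most $T$. \qed

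\noindent{\bf Proof of Theorem~\ref{odd}.}~~The lower bound follows from Proposition~\ref{lower}(i), since terms with $s>T$ vanish. We have $r(1,T)=T$, and Theorem~\ref{Bradac} gives $T^s\le C(\log t)^{2s-2}\,r(s,T)$ for $2\le s\le9$. The upper bound now follows from Theorem~\ref{main}. \qed

\noindent{\bf Proof of Theorem~\ref{allH}.}~~Let $n:=|H|$. Let $G$ be a Gallai $k$-colored complete graph with $|G|\ge n$ and no monochromatic $H$, and fix a Gallai tree of $G$. Each node has fewer than $R_2(H)$ children. For each step $U\to V$ on a path, choose a vertex of $U\setminus V$; it is joined to all of $V$ in one color. No color arises $n$ times in this way, since that would give a monochromatic $K_n$. Thus each path passes through at most $kn$ nodes.

Call a node \dfn{large} if it has at least $n$ vertices. The minimal large nodes are disjoint, and any two of them are joined in a single color. No $\chi$ of them are pairwise joined in the same color, as that would give a monochromatic $H$. Hence there are fewer than $GR_k(K_\chi)$ minimal large nodes, and fewer than $kn\,GR_k(K_\chi)$ large nodes. Every vertex lies in a child of a large node that is not itself large. Therefore
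\[|G|<kn^2\,R_2(H)\,GR_k(K_\chi),\]
and the result follows from Theorem~\ref{approx}. \qed

\end{document}
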